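\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\bi}{\mathbf i}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bN}{\mathbf N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Lm}{\Lambda}

\title{\textbf{\large Cluster Variables on Double Bruhat Cells\\ and Chains over Demazure Crystals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the monomials of the initial cluster variables of double Bruhat cells, in factorization coordinates, for every symmetrizable Kac--Moody algebra and every reduced word. They are governed by an explicit modular lattice which maps onto a fundamental crystal. On a cell $L^{u,e}$ with a word adapted to a Coxeter element, they are the products along chains lying over a Demazure crystal. We show that they always contain a Demazure crystal, and we decide exactly when there are no further monomials. This extends a theorem of Kanakubo and Nakashima from the last $r$ non-trivial variables of a classical group to all variables and all types. For the classical groups we obtain a formula, with coefficients, in terms of the crystal alone.
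\end{abstract}

\section{Introduction}

Double Bruhat cells are one of the original sources of the cluster algebras of Fomin and Zelevinsky \cite{FZ}. For a simply connected simple group of rank $r$, the coordinate ring of each cell is a cluster algebra, and each reduced word $\bi$ provides an initial cluster of generalized minors $\Delta(k;\bi)$ \cite{BFZ,GY}. In the factorization coordinates of the reduced cell, these minors become Laurent polynomials $\Delta^L(k;\bi)$.

Kanakubo and Nakashima compared these polynomials on $L^{u,e}$ with monomial realizations of crystals. Let $\ell$ be the number of times the letter $i_k$ recurs after position $k$. Their theorem \cite[Theorem 6.5]{KN16} says that for the classical groups, for left factors of one fixed longest word and for $\ell=1$, the monomials of $\Delta^L(k;\bi)$ form a Demazure crystal. In type A this holds for all $\ell$ \cite{KN15}. They found that it fails for $\ell=2$ in type ${\rm C}_3$, and they asked which subset of a crystal appears in general.

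We answer this question. In their ${\rm C}_3$ example, the relevant Demazure crystal of fundamental weight has $7$ elements and carries a natural partial order. The monomials of the minor correspond to the $27$ pairs $b_1\ge b_2$. Of these, $22$ form a Demazure crystal, and the other $5$ are the exceptional terms of \cite{KN16}. In general, the chains have to be taken in a lattice $\cL$ lying over the crystal, namely the lattice of submodules of one explicit quiver representation over a finite field. Our results are the following.
\begin{itemize}
\item For all symmetrizable types, all adapted words and all $k$, the monomials of $\Delta^L(k;\bi)$ are the products along chains $N^1\supset\dots\supset N^\ell$ in a finite part of $\cL$. Those in the component of the lowest monomial form a Demazure crystal. There are no others if and only if $\ell=1$ or a minuscule condition holds (Theorem \ref{main}).
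\item For the classical groups, $\cL$ can be eliminated, and the minor is an explicit sum over chains in a Demazure crystal (Theorem \ref{classical}).
\item For an arbitrary word and an arbitrary double Bruhat cell, the monomials of a generalized minor correspond to the weight sequences of walks in $\cL$ (Theorem \ref{walk}).
\end{itemize}
Outside the classical types, our criterion for $\ell\ge2$ is a condition of linear algebra rather than a local rule on the crystal, and we give no closed formula for the coefficients.

Let us describe the closest earlier work. In symmetric types, the coefficients of these minors are Euler characteristics of varieties of flags of submodules \cite{GLS}. In types ADE they are related to $q$-characters of Kirillov--Reshetikhin modules \cite{HL}; see \cite{KLLPW} for recent developments. Nakajima obtained monomial crystals from graded quiver varieties \cite{Nak}, which are quiver Grassmannians \cite{ST}. Products of monomial crystals and their Demazure truncations are studied in \cite{KTWWY,Gi}. The case $\ell=1$ in types ADE can be assembled from these works, and our treatment of the Kashiwara operators follows their ideas. Chains of submodules model minuscule Demazure crystals in \cite{DEKM}, and a parity condition like that of Theorem \ref{classical} occurs in the type D tableaux of \cite{NN}. The monomials for an arbitrary word are the trails of Berenstein and Zelevinsky \cite{BZ}; see \cite{Jo} for conjectures on them and \cite{KKN} for algorithms in special cases.

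An Euler characteristic formula does not decide which monomials occur, because a non-empty variety can have Euler characteristic zero. The main new step excludes such cancellation. We let the quantum Chevalley generators act on the span of $\cL$ with positive coefficients, in the manner of the Fock space of \cite{Ha,MM}, and combine this action with positivity from \cite{KK}.

Sections 2 and 3 review minors and crystals. Section 4 constructs $\cL$, and Section 5 states the theorems. Section 6 treats arbitrary words, and Section 7 proves the main theorem. Section 8 deals with the classical groups and ends with the ${\rm C}_3$ example.

\section{Generalized minors}

\subsection{Minors and factorization coordinates}

Let $I=\{1,\dots,r\}$, numbered in any order, and let $(a_{ij})$ be a symmetrizable generalized Cartan matrix. Let $\mathfrak g$ be its Kac--Moody algebra, with generators $e_i,f_i,h_i$, simple roots $\alpha_j$ satisfying $\alpha_j(h_i)=a_{ij}$, and Weyl group $W$. Fix $d\in I$ and put $\Lm=\Lm_d$. The module $V(\Lm)$ has a highest weight vector $\xi_\Lm$ and a contravariant form with $\langle\xi_\Lm,\xi_\Lm\rangle=1$. For a reduced expression and $\gamma=s_{j_1}\cdots s_{j_m}\Lm$, the extremal vector of weight $\gamma$ is
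\begin{equation}\label{extvec}
\xi_\gamma=f_{j_1}^{(g_1)}\cdots f_{j_m}^{(g_m)}\xi_\Lm,\qquad
g_t=(s_{j_{t+1}}\cdots s_{j_m}\Lm)(h_{j_t}).
\end{equation}
Let $l(\gamma)$ be the least length of an element of $W$ taking $\Lm$ to $\gamma$. We use two standard facts about $\gamma\in W\Lm$.
\begin{itemize}
\item[(E1)] If $\gamma(h_i)\ge0$, then $\gamma+\alpha_i$ is not a weight of $V(\Lm)$. If $\gamma(h_i)\le0$, then $\gamma-\alpha_i$ is not a weight.
\item[(E2)] If $\gamma(h_i)>0$, then $l(s_i\gamma)=l(\gamma)+1$. In particular $\operatorname{ht}(\Lm-\gamma)\ge l(\gamma)$.
\end{itemize}

For $\gamma,\delta\in W\Lm$, the generalized minor is $\Delta_{\gamma,\delta}(g)=\langle g\xi_\delta,\xi_\gamma\rangle$. Put $x_i(t)=\exp(te_i)$ and $x_{-i}(t)=\exp(tf_i)\,t^{-h_i}$. For a word $\bi=(i_1,\dots,i_n)$ in $I\sqcup-I$, put $x_\bi(Y)=x_{i_1}(Y_1)\cdots x_{i_n}(Y_n)$. For double reduced words, these are the coordinates on the reduced double Bruhat cells \cite{BZ}. Expanding the exponentials gives
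\begin{equation}\label{expand}
\Delta_{\gamma,\delta}(x_\bi(Y))=\sum_{\bg}C(\bg)\,Y^{\bg},\qquad
Y^{\bg}=\prod_pY_p^{a_p}\prod_{i_p<0}Y_p^{-\gamma_p(h_{|i_p|})}.
\end{equation}
Here $\bg=(\gamma_0,\dots,\gamma_n)$ runs over the sequences with $\gamma_0=\gamma$, $\gamma_n=\delta$ and
\[
\gamma_{p-1}=\gamma_p+\operatorname{sgn}(i_p)\,a_p\alpha_{|i_p|},\qquad a_p\in\Z_{\ge0}.
\]
The coefficient is the integer $C(\bg)=\langle Z_1^{(a_1)}\cdots Z_n^{(a_n)}\xi_\delta,\xi_\gamma\rangle$, where $Z_p=e_{i_p}$ if $i_p>0$ and $Z_p=f_{-i_p}$ otherwise. The exponents of $Y^{\bg}$ determine $a_n,\dots,a_1$ in turn, so the monomials $Y^{\bg}$ are distinct.

\subsection{Adapted words}

We call an integer $p$ a \emph{position}. Its \emph{colour} $c(p)\in I$ is its residue modulo $r$. The variable $Y_{s,i}$ of \cite{KN16} is our $Y_{(s-1)r+i}$.

\begin{defn}
A reduced word for $u\in W$ is \emph{adapted} if it has the form $\bi=(c(p))_{p\in\cP}$ for a finite set $\cP\subset\Z_{>0}$ with the following property: if $p\in\cP$, $0<p'<p$ and $a_{c(p'),c(p)}\ne0$, then $p'\in\cP$.
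\end{defn}

Every reduced left factor of $(1,\dots,r,1,\dots,r,\dots)$ is adapted, and so are all the words in \cite{KN16}. We index the letters and the variables by $\cP$. For $k\in\cP$ with $c(k)=d$, let $u_{\le k}$ be the product of the reflections up to position $k$, and put
\[
\Delta^L(k;\bi)=\Delta_{u_{\le k}\Lm,\Lm}(x_{-\bi}(Y)).
\]
The corresponding function on $G^{u,e}$ differs from this by a character of the torus \cite[Proposition 6.3]{KN16}. We write $\Supp$ for the set of monomials of a Laurent polynomial.

\section{Monomial realizations and Demazure crystals}

For a Laurent monomial $M$ in the variables $Y_p$ $(p\in\Z)$, let $\zeta_p(M)$ be the exponent of $Y_p$. The monomials
\[
A_p=Y_pY_{p+r}\prod_{p<t<p+r}Y_t^{a_{c(t),c(p)}}
\]
are multiplicatively independent. Fix $i\in I$. Let $\varphi_i(M)$ be the maximum, over positions $p$ of colour $i$, of the partial sums $\sum_{t\le p,\,c(t)=i}\zeta_t(M)$. Put $\varepsilon_i(M)=\varphi_i(M)-\sum_{c(t)=i}\zeta_t(M)$. If $\varphi_i(M)>0$, then $\tilde f_iM=MA_p^{-1}$, where $p$ is the least position attaining the maximum. If $\varepsilon_i(M)>0$, then $\tilde e_iM=MA_p$, where $p$ is the greatest such position. Otherwise the operators give $0$. Two consequences are immediate.
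\begin{itemize}
\item[(M1)] If $\tilde f_iM=MA_p^{-1}$, then $\zeta_p(M)>0\ge\zeta_{p+r}(M)$. If $\tilde e_iM=MA_p$, then $\zeta_p(M)\ge0>\zeta_{p+r}(M)$.
\item[(M2)] If the first non-zero exponent of colour $i$ is positive, then $\tilde f_iM\neq0$.
\end{itemize}

Fix a position $k$ of colour $d$. For $\ell\ge1$, let $B_\ell$ be the connected component of
\[
M_\ell=(Y_{k+r}Y_{k+2r}\cdots Y_{k+\ell r})^{-1}.
\]
By \cite{Ka03,Nak}, in the lowest weight form obtained from $Y_p\mapsto Y_{-p}^{-1}$, it is the crystal of the irreducible module of lowest weight $-\ell\Lm$. For a reduced expression $w=s_{j_1}\cdots s_{j_m}$, the lower Demazure crystal is
\[
B_{\ell,w}=\{\tilde e_{j_1}^{a_1}\cdots\tilde e_{j_m}^{a_m}M_\ell\mid a_1,\dots,a_m\ge0\}\setminus\{0\}.
\]
It depends only on $w$ \cite{Ka93}. For $M\in B_\ell$ we write $M=M_\ell\prod_pA_p^{\nu_p(M)}$, where $\nu_p(M)\ge0$. Let $\tau$ be the shift $Y_p\mapsto Y_{p+r}$.

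\section{A lattice over the crystal}

Choose a finite graph $\Gamma$ with vertex set $\bigsqcup_{i\in I}\tilde I_i$ such that no edge has both ends in one $\tilde I_i$, and such that for $i\ne j$ every vertex of $\tilde I_j$ is joined to $\tilde I_i$ by exactly $-a_{ij}$ edges. Such a graph exists: by symmetrizability we can take non-empty sets with $|\tilde I_j|a_{ij}=|\tilde I_i|a_{ji}$, and then match half-edges arbitrarily. In symmetric types we may take the Dynkin diagram. For ${\rm B}_r$ we take ${\rm D}_{r+1}$, and for ${\rm C}_r$ we take ${\rm A}_{2r-1}$. Fix $\tilde d\in\tilde I_d$ and a finite field $\F=\F_q$.

Form the quiver with vertices $(p,x)$, where $p\in\Z$ and $x\in\tilde I_{c(p)}$. Each edge of $\Gamma$ between $x$ and $y$ gives an arrow $(p,x)\to(p',y)$, where $p<p'<p+r$. The same edge also gives an arrow $(p',y)\to(p+r,x)$. No arrow joins positions of the same colour.

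We define a representation $E$ by descending induction on $p$. At positions $p\ge k$ it is zero, except that $E_{k,\tilde d}=\F$. For $p<k$, put
\begin{equation}\label{defE}
E_{p,x}=\ker\Bigl(\bigoplus_{(p,x)\to(p',y)}E_{p',y}\longrightarrow E_{p+r,x}\Bigr).
\end{equation}
The map is the sum of the maps of the corresponding arrows, and the arrows leaving $(p,x)$ act by the projections. Thus $E$ is a graded injective module over the preprojective algebra of $\Gamma$, although we use only \eqref{defE}. Every non-zero submodule contains $E_{k,\tilde d}$. We write $N_p=\bigoplus_xN_{p,x}$ for a submodule $N$, and $E_{\ge p}$, $E_{>p}$ for the truncations of $E$, which are submodules.

\begin{defn}
Let $\cL$ be the lattice of finite-dimensional submodules of $E$. For $N\in\cL$, put $\nu_{p,x}(N)=\dim N_{p,x}$, $\nu_p(N)=\dim N_p$ and
\[
\wt N=\Lm-\sum_p\nu_p(N)\alpha_{c(p)},\qquad \mu(N)=Y_{k+r}^{-1}\prod_pA_p^{\nu_p(N)}.
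\]
\end{defn}

Let $\sigma_{p,x}(N)$ be the dimension of the socle of $E/N$ at $(p,x)$. Let $\theta_{p,x}(N)$ be the dimension of the top of $N$ at $(p,x)$. The covers of $N$ correspond to the lines in the former spaces, and the elements covered by $N$ to the hyperplanes in the latter. Write $\sigma_p$ and $\theta_p$ for the sums over $x$.

\begin{lem}\label{index}
The integer $z_{p,x}(N):=\sigma_{p,x}(N)-\theta_{p+r,x}(N)$ is given by
\begin{equation}\label{z}
z_{p,x}=\delta_{(p,x),(k,\tilde d)}-\nu_{p,x}-\nu_{p+r,x}+\sum_{(p,x)\to(p',y)}\nu_{p',y}.
\end{equation}
Consequently,
\begin{equation}\label{zeta}
\zeta_p(\mu(N))=\theta_p(N)-\sigma_{p-r}(N),\qquad
(\wt N)(h_i)=\sum_{c(p)=i}\bigl(\sigma_p(N)-\theta_p(N)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The case $p\ge k$ of \eqref{z} is clear. For $p<k$, consider the map $\bigoplus N_{p',y}\to N_{p+r,x}$. By \eqref{defE}, its kernel consists of the vectors of $E_{p,x}$ that all arrows send into $N$, so it has dimension $\nu_{p,x}+\sigma_{p,x}$. Its cokernel has dimension $\theta_{p+r,x}$. This proves \eqref{z}. Summing over $x$ and using the defining property of $\Gamma$ gives \eqref{zeta}.
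\end{proof}

\section{Generalized minors and crystals}

Let $\bi$ be an adapted reduced word and $k\in\cP$. Put $d=c(k)$ and $w=u_{\le k}$. Let $n=k+\ell r$ be the last element of $\cP$ of colour $d$. If $\ell=0$, then $\Delta^L(k;\bi)=1$, so we assume $\ell\ge1$. Put
\[
\beta_p=(s_{c(p+1)}\cdots s_{c(k)}\Lm)(h_{c(p)})\quad(1\le p\le k),
\]
and $\beta_p=0$ for all other $p$. The condition that every $\beta_p$ is at most $1$ says that the shortest element taking $\Lm$ to $w\Lm$ is $\Lm$-minuscule in Peterson's sense. Let $\cL_w$ be the finite lattice of submodules of $E_{\ge1}$. The following is our main result.

\begin{thm}\label{main}
Let $\mathfrak g$ be any symmetrizable Kac--Moody algebra.
\begin{itemize}
\item[(i)] We have $\mu(\cL_w)=B_{1,w}$. The coefficients of $\Delta^L(k;\bi)$ are non-negative integers, and
\[
\Supp\Delta^L(k;\bi)=\Bigl\{\,\prod_{j=1}^\ell\tau^{j-1}\mu(N^j)\Bigm| N^1\supset\dots\supset N^\ell\text{ in }\cL_w\Bigr\}.
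\]
\item[(ii)] $\Supp\Delta^L(k;\bi)\cap B_\ell=B_{\ell,w}$.
\item[(iii)] $\Supp\Delta^L(k;\bi)=B_{\ell,w}$ if and only if $\ell=1$ or $\beta_p\le1$ for all $p$.
\end{itemize}
\end{thm}

The case $\ell=1$ contains \cite[Theorem 6.5]{KN16}. When the condition in (iii) fails, the support meets at least two components of the monomial crystal.

Now let $\mathfrak g$ be of classical type, numbered as in \cite{KN16}. Order $B_{1,w}$ by $b\ge b'$ if $\nu_p(b)\ge\nu_p(b')$ for all $p$. Call two positions \emph{adjacent} if $0<|p-p'|<r$ and $a_{c(p),c(p')}\neq0$.

\begin{defn}
To a chain $\mathbf b=(b_1\ge\dots\ge b_\ell)$ we attach a graph. Its vertices are the pairs $(j,p)$ with $\beta_p=2$ and $\nu_p(b_j)=1$. A vertex $(j,p)$ is joined to $(j+1,p)$, and to $(j,p')$ for $p'$ adjacent to $p$, whenever these are vertices.

A vertex $(j,p)$ receives a \emph{label} from each adjacent $p'$ with $\beta_{p'}=1$ such that either $p'>p$ and $\nu_{p'}(b_j)=0$, or $p'<p$ and $\nu_{p'}(b_j)=1$. The label is $(-1)^{\lceil p/r\rceil+c(p')}$ if $\mathfrak g$ is of type D and $c(p')\ge r-1$. In all other cases it is $0$.

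The chain is \emph{admissible} if no connected component has two different labels and, in type B, no labelled component has a vertex of colour $r$. Let $\operatorname{fr}(\mathbf b)$ be the number of unlabelled components.
\end{defn}

In types A and C every chain is admissible.

\begin{thm}\label{classical}
For $\mathfrak g$ of classical type and every $k$,
\[
\Delta^L(k;\bi)=\sum_{\mathbf b\ \mathrm{admissible}}2^{\operatorname{fr}(\mathbf b)}\prod_{j=1}^\ell\tau^{j-1}(b_j).
\]
\end{thm}

Both theorems rest on a statement about arbitrary words. In the notation of \eqref{expand}, a \emph{walk over} $\bg$ is a sequence $X_0,\dots,X_n$ in $\cL$ with $\wt X_p=\gamma_p$ in which consecutive terms are comparable.

\begin{thm}\label{walk}
Let $\bi$ be any word in $I\sqcup-I$, and let $\gamma,\delta\in W\Lm$.
\begin{itemize}
\item[(i)] We have $C(\bg)\ge0$, and $C(\bg)>0$ if and only if there is a walk over $\bg$.
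\item[(ii)] Sort the walks over $\bg$ into classes by the numbers $\nu_{t,x}(X_p)$. Suppose that, as $q$ runs over an infinite set of prime powers, the size of each class is a polynomial in $q$. Then $C(\bg)$ is the sum of the values of these polynomials at $q=1$.
\end{itemize}
\end{thm}

Part (i) holds for every $q$, so one may always work over $\F_2$.

\begin{ex}
Take type ${\rm G}_2$ with $a_{12}=-3$, $\bi=(1,2,1,2)$ and $k=2$. Then $\Gamma={\rm D}_4$, $E_2=\F$, and $E_1$ consists of one line at each of the three outer vertices. So $\cL_w$ consists of $0$ and a Boolean lattice of rank $3$, and
\[
\Delta^L(2;\bi)=\frac1{Y_4}+\frac{Y_2}{Y_3^3}+3\frac{Y_1}{Y_3^2}+3\frac{Y_1^2}{Y_2Y_3}+\frac{Y_1^3}{Y_2^2}.
\]
The five monomials form $B_{1,s_1s_2}$.
\end{ex}

\section{Walks in $\cL$ and monomials of minors}

\subsection{An action on the span of $\cL$}

Put $v=\sqrt q>1$ and
\[
z^<_{p,x}=\sum_{t<p}z_{t,x},\qquad z^\ge_{p,x}=\sum_{t\ge p}z_{t,x},\qquad H_x=z^<_{p,x}+z^\ge_{p,x},
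\]
where $t$ runs over the positions of the colour of $x$. Let $\tilde{\mathfrak g}$ be the symmetric Kac--Moody algebra of $\Gamma$. By \eqref{z}, $H_x(N)$ is the value on $h_x$ of its weight $\Lm_{\tilde d}-\sum\nu_{p,y}(N)\alpha_y$. On the real vector space with basis $\{[N]\}_{N\in\cL}$, define
\[
\sff_x[N]=\sum_p v^{z^<_{p,x}(N)}\sum_{N'}[N'],\qquad
\se_x[N]=\sum_p v^{-z^\ge_{p,x}(N)}\sum_{N''}[N''].
\]
Here $N'\supset N\supset N''$, and $N'/N$ and $N/N''$ are one-dimensional at $(p,x)$. The sums are finite.

\begin{prop}\label{fock}
$(\se_x\sff_y-\sff_y\se_x)[N]=\delta_{x,y}\dfrac{v^{H_x(N)}-v^{-H_x(N)}}{v-v^{-1}}\,[N]$.
\end{prop}

\begin{proof}
Let $\partial(t,x;p',y)$ be the coefficient of $\nu_{p',y}$ in $z_{t,x}$. By \eqref{z},
\begin{equation}\label{sym}
\sum_{t\ge p}\partial(t,x;p',y)=\sum_{t<p'}\partial(t,y;p,x).
\end{equation}
Indeed, if $x\ne y$ are joined by $m$ edges, both sides are $m$ for $p<p'$ and $0$ otherwise. If $x=y$, both sides are $-2$, $-1$ or $0$ according as $p<p'$, $p=p'$ or $p>p'$. Call this common value $D$.

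Adding a vector at $(p',y)$ and removing one at $(p,x)$ contributes the factor $v^{z^<_{p',y}(N)-z^\ge_{p,x}(N)-D}$, in either order. Two distinct submodules have a common cover if and only if they cover a common submodule. The former is then their sum and the latter their intersection. Hence all off-diagonal terms cancel.

Diagonal terms occur only for $(p',y)=(p,x)$, where $D=-1$. Counting lines and hyperplanes, and dropping $x$ from the notation, we find that the coefficient of $[N]$ is
\[
\sum_pv^{1+z^<_p-z^\ge_p}\,\frac{q^{\sigma_p}-q^{\theta_p}}{q-1}
=\frac{v^{1-H}}{q-1}\sum_p\bigl(q^{z^<_p+\sigma_p}-q^{z^<_p+\theta_p}\bigr).
\]
Since $z^<_p+\sigma_p=z^<_{p+r}+\theta_{p+r}$, the last sum telescopes to $q^H-1$.
\end{proof}

\subsection{Closed walks}

Let $\omega$ be a word in the letters $\se_x,\sff_x$ with equally many letters of each kind. In the irreducible quantum group module of $\tilde{\mathfrak g}$ with highest weight $\Lm_{\tilde d}$, it multiplies the highest weight vector by a Laurent polynomial $S_\omega$ in the quantum parameter. We need the following published fact:
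\begin{equation}\label{pos}
S_\omega\text{ has non-negative coefficients.}
\end{equation}
By \cite[Theorem 6.2]{KK}, the integral form of this module is the Grothendieck group of graded projective modules over the cyclotomic Khovanov--Lauda--Rouquier algebras, and the generators act by functors, up to grading shifts. The highest weight space corresponds to graded vector spaces. Thus $S_\omega$ is a graded dimension, which is \eqref{pos}.

One computes $S_\omega$ by moving each $\se_x$ to the right, using only the commutation relation and the fact that $\se_x$ kills the highest weight vector. Therefore Proposition \ref{fock} gives $\omega[0]=S_\omega(v)[0]$. Likewise, $S_\omega(1)$ is the corresponding scalar for $\tilde{\mathfrak g}$ itself.

\begin{prop}\label{closed}
Theorem \ref{walk} holds for $\gamma=\delta=\Lm$.
\end{prop}

\begin{proof}
The sums over $x\in\tilde I_i$ of the generators $e_x,f_x,h_x$ of $\tilde{\mathfrak g}$ satisfy
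\[
[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=a_{ij}e_j,\qquad[h_i,f_j]=-a_{ij}f_j.
\]
On the highest weight vector, $e_i$ acts by $0$ and $h_i$ by $\delta_{id}$. These relations determine $\langle Z_1^{a_1}\cdots Z_n^{a_n}\xi_\Lm,\xi_\Lm\rangle$. Hence
\[
a_1!\cdots a_n!\;C(\bg)=S(1),\qquad S:=\sum_\omega S_\omega,
\]
where $\omega$ runs over all ways of replacing each letter $e_i$ or $f_i$ of $Z_1^{a_1}\cdots Z_n^{a_n}$ by $\se_x$ or $\sff_x$ with $x\in\tilde I_i$.

On the other hand, $S(v)$ is a sum of powers of $v$, one for each walk over $\bg$ together with a refinement of its steps into steps of length one. By \eqref{pos}, $S(1)\ge0$, and $S(1)>0$ if and only if $S(v)>0$. This proves (i).

The quotient in the $p$-th step of a walk has a single colour, so all arrows act on it by zero. Its refinements are therefore the complete graded flags of a graded vector space of dimension $a_p$. The power of $v$ attached to a refinement depends only on dimension vectors, by \eqref{z}. So the total contribution of a walk is a Laurent polynomial in $v$ which depends only on its class and takes the value $a_1!\cdots a_n!$ at $v=1$. Under the hypothesis of (ii), this gives an identity of Laurent polynomials at infinitely many values of $v$. We may then put $v=1$.
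\end{proof}

\subsection{The proof of Theorem \ref{walk}}

\begin{lem}\label{extremal}
The weight of every $N\in\cL$ is a weight of $V(\Lm)$. For each $\gamma\in W\Lm$ there is a unique $X^\gamma\in\cL$ of weight $\gamma$. If $\gamma(h_i)\ge0$, then $X^\gamma$ has no top of colour $i$, and $X^{s_i\gamma}/X^\gamma$ is the whole part of colour $i$ of the socle of $E/X^\gamma$.
\end{lem}

\begin{proof}
For the first assertion, apply Proposition \ref{closed} to a walk which climbs from $0$ to $N$ and returns.

For the others we use induction on $l(\gamma)$, starting from $X^\Lm=0$. Suppose that $X^\gamma$ is unique and $g=\gamma(h_i)\ge0$. By (E1), $X^\gamma$ has no top of colour $i$. By \eqref{zeta}, the socle of $E/X^\gamma$ has dimension $g$ in colour $i$. Adding it gives a module $X'$ of weight $s_i\gamma$.

Let $N$ be any module of weight $s_i\gamma$. By \eqref{zeta}, its top has dimension at least $g$ in colour $i$. Removing $g$ such dimensions leaves a module of weight $\gamma$, which is $X^\gamma$. Hence $N\subset X'$, and so $N=X'$.
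\end{proof}

Substituting \eqref{extvec} for $\xi_\gamma$ and $\xi_\delta$ expresses $C(\bg)$ as a coefficient of $\Delta_{\Lm,\Lm}$ for a longer word. The added parts of the weight sequence consist of extremal weights. By Lemma \ref{extremal}, each walk over $\bg$ extends uniquely over them. Theorem \ref{walk} now follows from Proposition \ref{closed}. \qed

\section{The proof of Theorem \ref{main}}

\subsection{Reduction to the periodic word}

Say that a position $p>0$ \emph{feeds} $n$ if there is a sequence $p=p_0<\dots<p_m=n$, with $m\ge0$, such that $a_{c(p_{t-1}),c(p_t)}\ne0$ for all $t$. Such positions belong to $\cP$. Any other letter of $\bi$, or of $(c(1),\dots,c(n))$, differs from $d$ and commutes with the feeding letters to its right. It can be moved to the right end, where it acts trivially on $\xi_\Lm$.

The same argument, with $k$ in place of $n$, applies to reflections acting on $\Lm$ and to the operators $\tilde e_i$ acting on $M_\ell$. In particular, $\beta_p=0$ if $p$ does not feed $k$. If $p$ feeds $k$, then $\beta_p\ge0$ because $\bi$ is reduced. We may therefore replace $\bi$ by $(c(1),\dots,c(n))$. This word need not be reduced, but all $\beta_p$ are non-negative, and this is all that we use.

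\begin{lem}\label{trunc}
For $1\le p\le k$, the module $E_{\ge p}$ has weight $s_{c(p)}\cdots s_{c(k)}\Lm$, and $\dim E_p=\beta_p$. Moreover, $E_{>p}$ has no top of colour $c(p)$.
\end{lem}

\begin{proof}
The part of colour $c(p)$ of the socle of $E/E_{>p}$ is $E_p$. Indeed, at a position $t\le p-r$ all arrows end at positions below $p$, and they are jointly injective by \eqref{defE}. Now apply Lemma \ref{extremal} and descending induction on $p$.
\end{proof}

\subsection{Walks and chains}\label{bij}

By Theorem \ref{walk} and Lemma \ref{trunc}, the monomials of $\Delta^L(k;\bi)$ come from the sequences
\[
E_{\ge1}=X_0\supset X_1\supset\dots\supset X_n=0
\]
in which the $p$-th step $X_{p-1}/X_p$ has colour $c(p)$. Put $X_p=0$ for $p>n$. For $j\ge0$ define
\[
N^j_t=(X_{t+jr-1})_t\quad(t\ge1),\qquad N^j_t=0\quad(t\le0).
\]
Suppose that an arrow goes from position $t\ge1$ to position $t'$. None of the steps $t+jr,\dots,t'+jr-1$ has colour $c(t')$, so $N^j_{t'}=(X_{t+jr-1})_{t'}$. Hence the $N^j$ form a decreasing sequence in $\cL_w$.

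We have $N^{\ell+1}=0$, because $N^{\ell+1}_k=0$. We also have $N^0=E_{\ge1}$. Indeed, $N^0_t=E_t$ for $1\le t\le r$, and these spaces generate $E_{\ge1}$ by the last assertion of Lemma \ref{trunc}.

Conversely, let $N^1\supset\dots\supset N^\ell$ be a chain in $\cL_w$. Put $N^j=E_{\ge1}$ for $j\le0$ and $N^j=0$ for $j>\ell$. Define $(X_p)_t=N^j_t$, where $j$ is least with $t+jr>p$. This $j$ weakly decreases along arrows, so $X_p$ is a submodule. The two constructions are mutually inverse.

Put $\nu_p=\sum_{j=1}^\ell\dim N^j_{p-(j-1)r}$. The dimension of the $p$-th step is
\[
a_p=\sum_{j\ge0}\bigl(\dim N^j_{p-jr}-\dim N^{j+1}_{p-jr}\bigr)=\beta_p+\nu_{p-r}-\nu_p.
\]
When all $\nu_p$ vanish, \eqref{expand} gives $Y^{\bg}=M_\ell$. Raising $\nu_t$ by one lowers $a_t$ and raises $a_{t+r}$. It thus subtracts $\alpha_{c(t)}$ from $\gamma_t,\dots,\gamma_{t+r-1}$, and multiplies $Y^{\bg}$ by $A_t$. Therefore
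\[
Y^{\bg}=M_\ell\prod_pA_p^{\nu_p}=\prod_{j=1}^\ell\tau^{j-1}\mu(N^j).
\]
This proves the formula for the support in (i).

\subsection{The component $B_\ell$}

For any tuple $\bN=(N^1,\dots,N^\ell)\in\cL^\ell$, not necessarily a chain, put
\[
\mu(\bN)=\prod_j\tau^{j-1}\mu(N^j),\qquad
\sigma_p(\bN)=\sum_j\sigma_{p-(j-1)r}(N^j),
\]
and define $\theta_p(\bN)$ similarly. Then
\begin{equation}\label{zetaN}
\zeta_p(\mu(\bN))=\theta_p(\bN)-\sigma_{p-r}(\bN).
\end{equation}
If $\tilde f_i$ acts by $A_p^{-1}$, then $\theta_p(\bN)>0$ by (M1), and we can remove a vector from some $N^j$. If $\tilde e_i$ acts by $A_p$, then $\sigma_p(\bN)>0$, and we can add one. So $\mu(\cL^\ell)\cup\{0\}$ is stable under the Kashiwara operators, and it contains $B_\ell$.

\begin{lem}\label{nested}
If $\mu(\bN)\in B_\ell$, then $N^1\supset\dots\supset N^\ell$.
\end{lem}

\begin{proof}
We use induction on the total dimension. If $\bN\ne0$, write $\mu(\bN)=\tilde e_iM=MA_p$ with $M\in B_\ell$. Then $\zeta_p(M)\ge0$ by (M1), so $\theta_p(\bN)\ge1$ by \eqref{zetaN}. Every tuple obtained by removing one of these top vectors has monomial $M$, and is a chain by induction.

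If $\theta_p(\bN)\ge2$, there are two different such tuples. Their termwise sum is $\bN$, which is therefore a chain.

Suppose that $\theta_p(\bN)=1$. Let $\bN'$ be the smaller tuple, with $N^j=N'^j+\F\eta$. Then $\theta_p(\bN')=0$, so $\sigma_{p-r}(\bN')=-\zeta_p(M)\le0$, that is, $\sigma_{p-r}(\bN')=0$. If $j>1$, all arrows send $\eta$ into $N'^j\subset N^{j-1}$. Were $\eta$ not in $N^{j-1}$, it would contribute to $\sigma_{p-r}(\bN')$. So $\eta\in N^{j-1}$, and $\bN$ is a chain.
\end{proof}

For $1\le p\le k+1$, let $\mathcal C_p$ be the set of $M\in B_\ell$ with $\nu_t(M)=0$ for all $t<p$. Lemma \ref{nested} and the support formula give
\[
\mathcal C_{k+1}=\{M_\ell\},\qquad \mathcal C_1=\Supp\Delta^L(k;\bi)\cap B_\ell.
\]
Let $p\le k$, $i=c(p)$ and $M\in\mathcal C_p$. Then $\zeta_t(M)=0$ for $t<p$, and $\zeta_p(M)=\nu_p(M)$. By (M1), $\tilde e_i$ acts at a position $\ge p$. So $\mathcal C_p\cup\{0\}$ is stable under $\tilde e_i$, and it is clearly stable under $\tilde f_i$. If $\tilde f_iM=0$, then $\nu_p(M)=0$ by (M2). Hence
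\[
\mathcal C_p=\bigcup_{a\ge0}\tilde e_{c(p)}^{\,a}\,\mathcal C_{p+1}\setminus\{0\}.
\]
Thus $\mathcal C_1=B_{\ell,w}$, which proves (ii).

If $\bN$ is a non-zero chain, the first non-zero exponent of $\mu(\bN)$ is positive, so some $\tilde f_i\mu(\bN)$ is non-zero. We conclude:
\begin{equation}\label{crit}
\parbox{0.85\textwidth}{if the monomials of chains in $\cL_w$, together with $0$, are stable under all $\tilde f_i$, then they all lie in $B_\ell$.}
\end{equation}
For $\ell=1$ the hypothesis holds, because every tuple is a chain. Hence $\mu(\cL_w)=B_{1,w}$. This completes (i), and proves (iii) for $\ell=1$.

\subsection{The case of equality}

Let $\ell\ge2$. Suppose first that $\beta_p\ge2$ for some $p$. Choose two different lines $U,U'\subset E_p$, each contained in some $E_{p,x}$. Put $N=E_{>p}+U$ and $N'=E_{>p}+U'$. The chain $(N,N,0,\dots,0)$ has the same monomial as $(N,N',0,\dots,0)$, which is not a chain. By Lemma \ref{nested}, this monomial of $\Delta^L(k;\bi)$ lies outside $B_\ell$.

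Now suppose that all $\beta_p\le1$.

\begin{lem}\label{thin}
No $N\in\cL_w$ has $\theta_t(N)>0$ and $\sigma_{t'}(N)>0$ with $c(t)=c(t')$.
\end{lem}

\begin{proof}
By (E1) and Lemma \ref{extremal}, it suffices to show that $\wt N\in W\Lm$. Call $N$ \emph{tight} if $\gamma=\wt N$ lies in $W\Lm$ and $\dim N=l(\gamma)$. By Lemma \ref{trunc} and (E2), $E_{\ge1}$ is tight.

Let $N$ be tight, and let $N'$ be a maximal submodule with $N/N'$ of colour $i$. Then $\gamma(h_i)<0$ by (E1). By (E2),
\[
\dim N+\gamma(h_i)=\operatorname{ht}(\Lm-s_i\gamma)\ge l(s_i\gamma)=\dim N-1.
\]
So $\gamma(h_i)=-1$, and $N'$ is tight. Hence every element of $\cL_w$ is tight.
\end{proof}

We check the hypothesis of \eqref{crit}. Let $\bN$ be a chain in $\cL_w$ with $\tilde f_i\mu(\bN)=\mu(\bN)A_p^{-1}$. Choose $j$ with $\theta_t(N^j)>0$, where $t=p-(j-1)r$. If $j=\ell$ or $N^{j+1}_t=0$, deleting the line $E_t$ from $N^j$ leaves a chain, as required.

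Otherwise $\theta_t(N^{j+1})>0$, so $\theta_{p+r}(\bN)>0$. By (M1) and \eqref{zetaN}, we get $\sigma_p(\bN)>0$. Thus $\sigma_{t'}(N^{j'})>0$ for some $j'$, where $t'=p-(j'-1)r$. There are two cases.
\begin{itemize}
\item If $j'\le j$, then $N^{j'}_t=E_t$, so $t'>t$. The module $N^{j'}\cap E_{\ge t}$ has $\theta_t>0$ and $\sigma_{t'}>0$.
\item If $j'>j$, then $t'<t$ and $N^{j'}\subset N^j$. The module $N^j\cap E_{>t'}$ has $\theta_t>0$ and $\sigma_{t'}>0$.
\end{itemize}
Both contradict Lemma \ref{thin}. So the support lies in $B_\ell$, and (iii) follows from (ii). \qed

\section{The classical groups}

\subsection{The proof of Theorem \ref{classical}}

Let $q$ be a power of $2$. We count the chains in $\cL_w$ lying over a given chain $\mathbf b$, and then apply Theorem \ref{walk}(ii) through the bijection of Subsection \ref{bij}.

If $\Lm$ is minuscule, all $\beta_p$ are at most $1$. A submodule is then determined by the numbers $\nu_p$, and there is exactly one chain over $\mathbf b$. This covers type A and the spin weights. In the other cases, put $\kappa=r$ for ${\rm B}_r$ and ${\rm C}_r$, and $\kappa=r-1$ for ${\rm D}_r$. We write $E$ down explicitly.

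For the graph ${\rm A}_{2\kappa-1}$ with vertices $1,\dots,2\kappa-1$, the recursion \eqref{defE} gives the usual rectangle. At the vertex $x$ and at path distance $t$ from the socle, the space is $\F$ if
\[
|x-d|\le t\le2\kappa-2-|2\kappa-d-x|,
\]
and it is $0$ otherwise. All maps between non-zero spaces are identities. For a colour $i<\kappa$, regard the spaces at $x=i$ and $x=2\kappa-i$ as the two coordinate lines of $V=\F^2$, and call the second one $L_0$. They are present, respectively, for
\[
|i-d|\le t\le i+d-2\qquad\text{and}\qquad 2\kappa-i-d\le t\le2\kappa-2-|i-d|.
\]
Their sum is $V$, $V/L_0$, $L_0$ or $0$. Arrows lower $t$ by one. These inequalities show that, among the colours below $\kappa$, an arrow from $V$ to a one-dimensional space has kernel $L_0$, and an arrow from a one-dimensional space to $V$ has image $L_0$. In type C, this describes $E$.

In types B and D, let $L_+$ and $L_-$ be the other two lines of $V$ defined over $\F_2$. Replace each non-zero space at $x=\kappa$ by $V=L_+\oplus L_-$. Place $L_+$ and $L_-$ at the two vertices of the fork, and exchange them from each cycle to the next. Let the maps be induced by the identity of $V$.

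This representation satisfies \eqref{defE}. At a colour below $\kappa$, the sequence in \eqref{defE} is the direct sum of two sequences of type A. At a vertex of the fork, the non-trivial cases read
\[
L_\pm=\ker(V\to L_\mp),\qquad L_\pm\cong V/L_0,\qquad 0=\ker(L_0\to L_\pm),
\]
where $V\to L_\mp$ is the projection along $L_\pm$.

A chain over $\mathbf b$ is now a choice of a line in $V$ at each vertex of the graph of $\mathbf b$; all other spaces are determined by their dimensions. Conditions which do not depend on these lines hold automatically, because each $b_j$ lies in $\mu(\cL_w)$ and $b_j\ge b_{j+1}$. The remaining conditions are the following.
\begin{itemize}
\item The two ends of an edge carry the same line.
\item A label prescribes the line, as a kernel or an image. The label $0$ prescribes $L_0$, and the labels $\pm1$ prescribe $L_\pm$, after a suitable naming of these two lines.
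\item In type C, every line is a coordinate line. In type B, a line of colour $r$ is $L_+$ or $L_-$.
\end{itemize}
In type C no label comes from colour $r$. Such a label would prescribe the diagonal line, and then $b_j$ would not lie in $\mu(\cL_w)$.

Thus there is a chain over $\mathbf b$ exactly when $\mathbf b$ is admissible. In that case, a labelled component allows one line. An unlabelled component allows either two lines, which have different dimension vectors, or all $q+1$ lines, which have the same one. Each class has polynomial size, and the total at $q=1$ is $2^{\operatorname{fr}(\mathbf b)}$. \qed

\subsection{The example in type ${\rm C}_3$}

\begin{ex}
Let $\bi=(1,2,3)^3$ and $k=3$ in type ${\rm C}_3$, as in \cite[\S8.5]{KN16}. Then $\ell=2$ and $(\beta_1,\beta_2,\beta_3)=(2,2,1)$. The crystal $B_{1,w}$ consists of $M_1$ and the six elements
\[
[a,b]=M_1A_3A_2^aA_1^b,\qquad 2\ge a\ge b\ge0.
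\]
There are $27$ chains $b_1\ge b_2$, and their monomials are distinct. The Demazure crystal $B_{2,w}$ has $1+6+15=22$ elements. The five chains
\[
[1,0]\ge[1,0],\quad[1,1]\ge[1,0],\quad[1,1]\ge[1,1],\quad[2,1]\ge[1,1],\quad[2,1]\ge[2,1]
\]
also lift to pairs of submodules that are not nested. By Lemma \ref{nested}, they give the monomials outside $B_2$. Each has $\operatorname{fr}=1$, so in doubly indexed variables they contribute
\[
2\Bigl(\frac{Y_{1,2}}{Y_{2,1}Y_{3,1}Y_{3,2}}+\frac{Y_{1,1}}{Y_{3,1}Y_{3,2}}+\frac{Y_{1,1}Y_{2,1}}{Y_{2,2}Y_{3,2}}+\frac{Y_{1,1}Y_{1,2}}{Y_{1,3}Y_{3,2}}+\frac{Y_{1,1}Y_{1,2}Y_{2,2}}{Y_{1,3}Y_{2,3}Y_{3,1}}\Bigr).
\]
These are the exceptional terms computed in \cite{KN16}.
\end{ex}

\end{document}
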